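\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sl}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spi}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{The two-box-shift morphism via minors of a triangular matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\begin{quote}
\begin{center}\textbf{R\'esum\'e}\end{center}
Nous donnons une preuve courte du th\'eor\`eme de K\"unzer sur le morphisme entre modules de Specht modulo $m$ associ\'e au d\'eplacement de deux cases. Ce morphisme provient d'une seule matrice unitriangulaire. Un commutateur r\`egle les relations de Garnir, et les mineurs de la matrice fournissent chaque coefficient de tablo\"{\i}de sous forme de produit. La construction vaut pour un nombre quelconque de cases.

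\begin{center}\textbf{Abstract}\end{center}
We give a short proof of K\"unzer's theorem on the morphism between Specht modules modulo $m$ that belongs to a shift of two boxes. This morphism comes from a single unitriangular matrix. One commutator settles the Garnir relations, and the minors of the matrix express each tabloid coefficient as a product. The construction works for any number of boxes.
\end{quote}
\end{small}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Known results}

Throughout, $\lambda$ and $\mu$ are partitions of $n$, and $\mu$ is obtained by taking $d\geq 1$ boxes off column $k+1$ of $\lambda$ and attaching them to column $g$, where $1\leq g\leq k$. Transposed partitions carry a dash. The \emph{box shift length} is
\[
m_0 := \lambda'_g-\lambda'_{k+1}+k+1-g+d .
\]
We write $S^\lambda$ for the Specht lattice over $\Z$, and $S^\mu/m$ for $S^\mu/mS^\mu$.

\medskip\noindent
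\textbf{Theorem} (\textsc{Carter}, \textsc{Payne} [CP 80]). If $p$ is a prime with $p^{v_p(m_0)}>d$, then in characteristic $p$ there is a nonzero morphism from the Specht module of $\lambda$ to that of $\mu$.

\medskip
\textsc{Fayers} and \textsc{Martin} [FM 04] reproved and extended this result using semistandard morphisms. Jucys--Murphy elements give proofs for $d=1$ [EM 10] and for partitions with sufficiently separated parts [LM 10]. A proof via quiver Hecke algebras is given in [Fo 25]. These results are stated over fields. For $d=1$, integral results are found in [K 00a] and, for Weyl modules, in [Ku 06].

\medskip\noindent
\textbf{Theorem} (\textsc{K\"unzer} [K 00, Section 2.3]). Let $d=2$. An explicit sum $f'$ over double paths is divisible by an explicit integer $R$, and $f'/R$ induces an element of order $m$ in $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$. Here $m$ is $m_0$ or $m_0/2$, depending on the shape of $\lambda$.

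\medskip
The definitions of $f'$, $R$ and $m$ are recalled at the end of Section \ref{SecSpecht}. At the prime $2$, the theorem gives morphisms beyond those of [CP 80]. The only proof of the full statement known to us is the original one. It evaluates the Garnir relations in about $9^2$ cases. It then finds $R$ and $m$ by straightening $f'$ and following the resulting coefficients through a series of inductions.

\subsection{Results}

Our main purpose is a short proof of K\"unzer's theorem (\ref{ThTwo}), with the same map $f'$, the same divisor $R$ and the same modulus $m$. It rests on two assertions, valid for all $d$, about a map $F$ that equals $-f'$ if $d=2$. The first (\ref{PropComm}) computes $F$ on the Garnir relations. The second (\ref{PropProd}) writes every tabloid coefficient of $F$ as a product, so that common divisors can be read off without straightening. Together they also yield the following.

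\medskip\noindent
\textbf{Theorem} (\ref{ThGen}). For arbitrary $d$ and $g\leq k$, the group $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$ contains an element of order $m$, where $m=m_0/\gcd(m_0,\lcm(1,\dots,d))$.

\medskip
This contains the Carter--Payne theorem as stated above. For $g=k$ it is the existence assertion of [K 00, Section 4]. The only results we use without proof are two textbook facts on Specht lattices, (J1) and (J2) below.

\subsection{Construction (informal description)}

A tableau, taken up to column permutations, is a word that records the column of each entry. Words form a basis of a tensor power, so matrices act on them. We apply a matrix of the form
\[
C=\begin{pmatrix}1&t_1&t_1&t_1\\ 0&1&t_2&t_2\\ 0&0&1&t_3\\ 0&0&0&1\end{pmatrix},
\]
project to $S^\mu$, and replace the powers of the $t_h$ by suitable integers. The last step behaves like Euler's beta integral. The commutator of $C$ with a subdiagonal matrix unit occupies one row and one column, and this controls the Garnir relations. The tabloid coefficients come from minors in the top rows of $C$. Such a minor is zero or, up to sign, a product of factors $t_h$ and $1-t_h$. So its beta integral is again a product.

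\subsection{Motivation}

For $\lambda\neq\mu$, the group $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$ is the $m$-torsion subgroup of $\Ext^1_{\Z\Sl_n}(S^\lambda,S^\mu)$. Morphisms over a field detect the primes that divide the order of this group. To bound its exponent from below, one needs morphisms modulo prime powers, and hence the exact divisibility of maps such as $f'$.

\subsection{Acknowledgements}

Several ideas are borrowed. Tensor space and the operators $E_p^{(s)}$ are used as in [CL 74]. The plan of constructing an integral map and dividing by the common divisor of its coefficients is that of [CP 80] and [K 00]. Lemma \ref{LemDet} is the classical link to bideterminants, cf.\ [G 80, Chapter 4], and Lemma \ref{LemGarnir} is dual to one half of the kernel intersection theorem [J 78, 17.18]. The weights $\phi_h(e)$ are K\"unzer's for $d=2$, and weights of this shape for general $d$ appear in [LM 10]. Reading them as beta integrals is akin to the use of complex powers in [MFF 86]. Lemma \ref{LemBeta} is a form of the Chu--Vandermonde identity. We know of no earlier source for this use of $C$, or for the product formula (\ref{PropProd}).

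\subsection{Leitfaden}

\[
\begin{array}{ccccccc}
\ref{CorKill},\ \ref{LemGarnir},\ \ref{PropComm}\ \text{(relations)} & \searrow & & & \ref{LemPaths},\ \ref{LemGcd}\ \text{(two boxes)}\\
 & & \ref{ThGen} & & \downarrow\\
\ref{LemDet},\ \ref{LemMinor}\text{--}\ref{PropProd}\ \text{(coefficients)} & \nearrow & & \searrow & \ref{ThTwo} & \rightarrow & \ref{PropTheta}
\end{array}
\]
Proposition \ref{PropTheta} supplies the alternative formula that accompanies the theorem in [K 00]. Nothing else depends on it.

\section{Garnir}

\subsection{Specht lattices}
\label{SecSpecht}

Intervals $[i,j]$ consist of integers. Rising and falling factorials are written
\[
Z^{(i)}:=Z(Z+1)\cdots(Z+i-1),\qquad Z_{(i)}:=Z(Z-1)\cdots(Z-i+1).
\]
Let $N:=\lambda_1$. We put
\[
X_h:=(\lambda'_h-h)-(\lambda'_{k+1}-k-1),\qquad \delta_h:=\mu'_h-\mu'_{h+1}.
\]
Thus $\mu$ has $\delta_h$ rows of length $h$. We have $m_0=X_g+d$, $X_{k+1}=0$ and $X_h\geq 1$ for $h\leq k$. Moreover,
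\[
\delta_g\geq d,\qquad \delta_k\geq d,\qquad X_h=X_{h+1}+\delta_h+1\quad\text{for } h\in[g+1,k-1].
\]

The symmetric group $\Sl_n$ acts on the right, and $\eps_\sigma$ is the sign of $\sigma$. A tableau $[z]$ has a tabloid $\{z\}$ and a polytabloid $\spi{z}=\sum_\sigma\eps_\sigma\{z\}\sigma$, summed over the column stabilizer of $[z]$. The $\mu$-tabloids form a basis of the lattice $M^\mu$, and the $\mu$-polytabloids span $S^\mu\subseteq M^\mu$.

A \emph{word} is a map $u:[1,n]\to[1,N]$. We say that it places the \emph{entry} $l$ in \emph{column} $u(l)$. Its \emph{type} is the tuple $(\#u^{-1}(j))_{j\in[1,N]}$. Let $T:=(\Z^N)^{\otimes n}$, with its standard basis $(x_u)$ indexed by the words. Let $T_\nu$ be spanned by the $x_u$ of type $\nu$. We let $\sigma\in\Sl_n$ and an $N\times N$ matrix $B$ act by
\[
x_u\sigma:=\eps_\sigma x_{u\sigma},\quad\text{where } (u\sigma)(l):=u(l\sigma^{-1}),
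\qquad
Bx_u:=\sum_v\Big(\prod_{l}B_{v(l),u(l)}\Big)x_v .
\]
These actions commute. Scalars are tacitly extended to a commutative ring that contains the entries of $B$.

For a tableau $[y]$, let $u_y$ be the word that records the column of each entry. Let $\eps_y$ be the sign of the permutation obtained by reading the columns of $[y]$ downwards, from left to right. Put $x_{[y]}:=\eps_yx_{u_y}$, so that $x_{[y]\sigma}=x_{[y]}\sigma$. Since $\eps_y\spi{y}$ depends only on $u_y$, there is a $\Z\Sl_n$-linear surjection
\[
\pi^\lambda:T_{\lambda'}\longrightarrow S^\lambda,\qquad x_{[y]}\longmapsto\spi{y}.
\]
Let $\pi:T\to S^\mu$ be equal to $\pi^\mu$ on $T_{\mu'}$ and to zero on all other types. We use the following consequences of the standard basis theorem and its proof [J 78, 7.2, 8.4].
\begin{itemize}
\item[(J1)] The kernel of $\pi^\lambda$ is spanned by the \emph{Garnir relations} $\sum_\sigma\eps_\sigma x_{[y]}\sigma$. Here $\xi$ and $\eta$ are subsets of columns $p$ and $p+1$ of a $\lambda$-tableau $[y]$ with $\#\xi+\#\eta=\lambda'_p+1$, and $\sigma$ runs over representatives of the right cosets of $\Sl_\xi\times\Sl_\eta$ in $\Sl_{\xi\cup\eta}$.
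\item[(J2)] The abelian group $M^\mu/S^\mu$ is torsion free.
\end{itemize}

\medskip\noindent
\textbf{Account of the result (\ref{ThTwo}).} Let $d=2$. The following data are those of [K 00].

A \emph{double path} $\gamma$ consists of two disjoint sequences $\gamma_1$, $\gamma_2$ of positions in the union of the diagrams of $\lambda$ and $\mu$, each with strictly increasing column numbers. The sequence $\gamma_i$ begins in row $\lambda'_g+i$ of column $g$ and ends in some row $\rho_i$ of column $k+1$, where $\rho_1<\rho_2$. Put $\eps_\gamma:=(-1)^{\rho_1+\rho_2}$, and let $e_h(\gamma)$ count the positions of $\gamma$ in column $h$. We call $\gamma$ \emph{ordered} if $\gamma_1$ lies above $\gamma_2$ in each column that both of them meet.

From a $\lambda$-tableau $[y]$ we obtain a $\mu$-tableau $[y^\gamma]$ by sliding each entry on $\gamma_i$ to the preceding position of $\gamma_i$, for $i=1,2$, and closing the two holes in column $k+1$ without reordering. Put
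\begin{equation}\label{EqDefF}
f'[y]:=\sum_\gamma\Big(\prod_{h\in[g+1,k]}X_h^{(2-e_h(\gamma))}\Big)\eps_\gamma\spi{y^\gamma}\ \in S^\mu .
\end{equation}

For $i\in\{0,1\}$, let $L(i):=\{h\in[g+1,k-1]\mid\delta_h=i\}$. The interval $[g+1,k]$ splits into \emph{components}, the maximal subintervals $K=[p,q]$ with $[p,q-1]\subseteq L(0)\cup L(1)$. We call $K$ a \emph{staircase} if $[p,q-1]\subseteq L(1)$, which includes the case $p=q$. On a staircase, the parity of $X_h$ is constant. Put
\[
D_K:=\prod_{h\in[p,q-1]}X_h^{(2-\delta_h)},\qquad
\kappa_K:=\begin{cases}\gcd(2,X_q)&\text{if $K$ is a staircase,}\\ 1&\text{otherwise,}\end{cases}
\]
and let $K_1$ be the component containing $g+1$, if $g<k$. Finally,
\begin{equation}\label{EqRm}
R:=\prod_K\kappa_KD_K,\qquad
m:=\begin{cases}
m_0/\gcd(2,X_g,X_{g+1})&\text{if $g=k$ or $K_1$ is a staircase,}\\
m_0&\text{otherwise.}
\end{cases}
\end{equation}
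The theorem asserts that $\spi{y}\mapsto f'[y]/R$ is a well defined morphism $S^\lambda\to S^\mu/m$ of order $m$.

\subsection{A determinant formula}

Until Section \ref{SecTwo}, $d$ is arbitrary.

\begin{Lemma}\label{LemDet}
Let $[z]$ be a $\mu$-tableau, with entry $z_{j,\rho}$ in column $j$ and row $\rho$. For a matrix $B$ and a word $u$, the coefficient of $\{z\}$ in $\pi Bx_u$ is
\[
\eps_z\prod_\rho\det\big(B_{i,\,u(z_{j,\rho})}\big)_{i,j\in[1,\mu_\rho]} .
\]
\end{Lemma}

\begin{proof}
The tabloid $\{z\}$ occurs in $\pi x_v$ if and only if $v$ maps each row $\rho$ of $[z]$ bijectively onto $[1,\mu_\rho]$. This means that $v=u_{z\sigma}$ for a unique $\sigma$ in the row stabilizer of $[z]$. Then $\pi x_v=\eps_z\eps_\sigma\spi{z\sigma}$ contains $\{z\}$ with coefficient $\eps_z\eps_\sigma$. The sum over $\sigma$ is the Leibniz expansion of the stated product.
\end{proof}

Let $p\in[1,N-1]$. Let $E_p^{(s)}x_u$ be the sum of the $x_v$ such that $v$ arises from $u$ by transferring $s$ entries from column $p$ to column $p+1$. Writing $E_p:=E_p^{(1)}$, we have $E_p^s=s!\,E_p^{(s)}$. Let $Y_p$ be the matrix unit at position $(p+1,p)$. For an indeterminate $\tau$, the matrix $1+\tau Y_p$ acts on $T$ as $\sum_s\tau^sE_p^{(s)}$.

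\begin{Corollary}\label{CorKill}
We have $\pi E_p=0$.
\end{Corollary}

\begin{proof}
The minors in (\ref{LemDet}) are taken from the top rows of $B$. So they do not change if a multiple of row $p$ is added to row $p+1$. Hence $\pi(1+\tau Y_p)=\pi$, and we compare coefficients of $\tau$.
\end{proof}

\subsection{A Garnir formula}

Let $\alpha_p\in\Z^N$ have entry $1$ at $p$, entry $-1$ at $p+1$, and zeros elsewhere.

\begin{Lemma}\label{LemGarnir}
The kernel of $\pi^\lambda$ is contained in $\sum_{p}\sum_{s\geq1}E_p^{(s)}T_{\lambda'+s\alpha_p}$.
\end{Lemma}

\begin{proof}
Consider a Garnir relation as in (J1). Let $r:=\#\eta$, and let $\bar\xi$ be the complement of $\xi$ in column $p$, so that $\#\bar\xi=r-1$. For $\zeta\subseteq\bar\xi\cup\xi\cup\eta$, let $x(\zeta)$ be the basis element whose word places $\zeta$ in column $p+1$, places the rest of $\bar\xi\cup\xi\cup\eta$ in column $p$, and agrees with $u_y$ elsewhere. Up to the sign $\eps_y$, the relation equals
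\[
\sum_{\substack{\zeta\cap\bar\xi=\emptyset\\ \#\zeta=r}}x(\zeta)
=\sum_{\omega\subseteq\bar\xi}(-1)^{\#\omega}\sum_{\substack{\zeta\supseteq\omega\\ \#\zeta=r}}x(\zeta)
=\sum_{\omega\subseteq\bar\xi}(-1)^{\#\omega}E_p^{(r-\#\omega)}x(\omega),
\]
by inclusion and exclusion. Here $r-\#\omega\geq1$ throughout.
\end{proof}

\section{A box-shift morphism}

\subsection{Moves}

A \emph{move} of a word $u$ is a word $v$ of type $\mu'$ such that $v(l)\leq u(l)$ for all $l$. If $v(l)<u(l)$, the entry $l$ \emph{leaves} column $u(l)$, \emph{arrives} in column $v(l)$, and \emph{crosses} each $h$ with $v(l)\leq h<u(l)$. Let $e_h$ be the number of entries that arrive in column $h$.

If $u$ has type $\nu$, then exactly $\sum_{j\leq h}(\mu'_j-\nu_j)$ entries cross $h$. For a move of a word of type $\lambda'+s\alpha_p$, where $s\geq0$, this gives the following.
\begin{itemize}
\item[(M1)] The number of entries crossing $h$ is $d$ for $h\in[g,k]$ and $0$ otherwise, diminished by $s$ if $h=p$. So entries travel only within the columns $[g,k+1]$, and $e_h\leq d$.
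\item[(M2)] If $s\geq1$, then $p\in[g,k]$ and $0\leq e_p\leq d-s$. If moreover $p<k$, then $e_{p+1}\geq s$, since column $p+1$ grows by $s$.
\end{itemize}

Let $t_{g+1},\dots,t_k$ be indeterminates, and let $t_i:=1$ for all other $i$. Let $C$ be the upper unitriangular $N\times N$ matrix with $C_{ij}:=t_i$ for all $i<j$. Writing $t^e:=\prod_{h\in[g+1,k]}t_h^{e_h}$, we have
\[
\pi Cx_u=\sum_{v\text{ move of }u}t^e\,\pi x_v .
\]

\subsection{Morphism, unreduced version}

For $h\in[g+1,k]$, put $\phi_h(i):=(-1)^i\,i!\,X_h^{(d-i)}$ if $i\in[0,d]$, and $\phi_h(i):=0$ if $i>d$. Then
\begin{equation}\label{EqRec}
i\,\phi_h(i-1)=-(X_h+d-i)\,\phi_h(i)\qquad\text{for } i\in[1,d].
\end{equation}
Let $I:\Z[t_{g+1},\dots,t_k]\to\Z$ be the $\Z$-linear map with $I(t^e):=\prod_h\phi_h(e_h)$. Applying it to coefficients, we obtain a $\Z\Sl_n$-linear map
\[
F:=I\,\pi\,C:\ T\longrightarrow S^\mu,\qquad
Fx_u=\sum_{v\text{ move of }u}\Big(\prod_{h\in[g+1,k]}\phi_h(e_h)\Big)\pi x_v .
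\]
Note that $F$ is defined on words of every type.

\begin{Proposition}\label{PropComm}
Let $s\geq1$, and let $u$ be of type $\lambda'+s\alpha_p$. Then
\[
FE_p^{(s)}x_u=\begin{cases}\dbinom{m_0+s-1}{s}Fx_u&\text{if } p=g,\\[2mm] 0&\text{if } p\neq g.\end{cases}
\]
\end{Proposition}

\begin{proof}
Since $E_p^s=s!\,E_p^{(s)}$ and $S^\mu$ is torsion free, it suffices to show that $FE_gx_u=(m_0+s-1)Fx_u$ for all $s\geq1$, and that $FE_px_u=0$ for $p\neq g$ and $s=1$.

By (\ref{CorKill}), we have $\pi CE_p=\pi(CE_p-E_pC)$. On $T$,
\[
CE_p-E_pC=\sum_{l\in[1,n]}C^{\otimes(l-1)}\otimes(CY_p-Y_pC)\otimes C^{\otimes(n-l)} .
\]
The matrix $CY_p-Y_pC$ has entry $t_i$ at $(i,p)$ for $i\leq p$, entry $-t_p$ at $(p+1,j)$ for $j\geq p+1$, and zeros elsewhere. It is upper triangular, so only moves $v$ of $u$ contribute to $\pi CE_px_u$. By (M2), we may therefore assume $p\in[g,k]$.

Fix a move $v$. In the $l$-th summand, the coefficient of $x_v$ is $t^e$ multiplied by
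\[
\begin{array}{cl@{\qquad}cl}
1&\text{if $l$ leaves column $p$,}& -t_p&\text{if $l$ stays in column $p+1$,}\\
t_p&\text{if $l$ stays in column $p$,}& -t_p/t_{p+1}&\text{if $l$ arrives in column $p+1$,}
\end{array}
\]
and by $0$ otherwise. Let $i$ entries leave column $p$. Then the total coefficient of $x_v$ is $U-V$, where
\[
U:=i\,t^e+(\lambda'_p+s-i)\,t^et_p,\qquad
V:=(\mu'_{p+1}-e_{p+1})\,t^et_p+e_{p+1}\,t^et_p/t_{p+1}.
\]
Put $J:=I(t^et_p)$. We claim that
\[
I(V)=(\lambda'_{p+1}-X_{p+1}-d)J=(\lambda'_p+1-X_p-d)J .
\]
For $p<k$, the first equality is \eqref{EqRec}, since $e_{p+1}\in[1,d]$. For $p=k$, it holds since $e_{k+1}=X_{k+1}=0$ and $\mu'_{k+1}=\lambda'_{k+1}-d$. The second equality follows from the definition of $X_h$.

If $p>g$ and $s=1$, then $i=e_p+1\in[1,d]$. So \eqref{EqRec} gives $I(U)=(\lambda'_p+1-X_p-d)J=I(V)$. If $p=g$, then $i=0$ and $t_p=1$. So $I(U)=(\lambda'_g+s)J$, and $I(U-V)=(m_0+s-1)\,I(t^e)$.
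\end{proof}

\subsection{Morphism, reduced version}

We compute the tabloid coefficients of $F$.

\begin{Lemma}\label{LemMinor}
A nonzero minor of $C$ with rows $[1,r]$ has one of two forms. Either its set of columns is $[1,r]$ and it equals $\pm1$, or its set of columns is $([1,r]\setminus\{i\})\cup\{j\}$, where $i\leq r<j$, and it equals $\pm\, t_i\prod_{h\in[i+1,r]}(1-t_h)$.
\end{Lemma}

\begin{proof}
Cut $C$ down to its first $r$ rows. The columns $C_1,\dots,C_r$ form a unitriangular matrix. All further columns equal $(t_1,\dots,t_r)^{\mathrm t}$, so at most one of them is used. Put $Q_i:=\prod_{h\in[i+1,r]}(1-t_h)$. Since $t_iQ_i=Q_i-Q_{i-1}$, the $h$-th coordinate of $\sum_{i\leq r}t_iQ_iC_i$ is
\[
t_hQ_h+t_h\sum_{i\in[h+1,r]}t_iQ_i=t_hQ_h+t_h(1-Q_h)=t_h .
\]
Now Cramer's rule applies.
\end{proof}

For $h\in[g+1,k]$ and $a,b,c\geq0$ with $a+b+c=d$, put
\[
w_h(a,b,c):=a!\,(X_h+d)_{(b)}\,X_h^{(c)} .
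\]

\begin{Lemma}\label{LemBeta}
The linear form $t_h^i\mapsto\phi_h(i)$ sends $t_h^a(1-t_h)^b$ to $(-1)^aw_h(a,b,c)$.
\end{Lemma}

\begin{proof}
For $b=0$, this is the definition of $\phi_h$. For the step from $b$ to $b+1$, where $c\geq1$, write $t_h^a(1-t_h)^{b+1}=t_h^a(1-t_h)^b-t_h^{a+1}(1-t_h)^b$. We need
\[
w_h(a,b,c)+w_h(a+1,b,c-1)=w_h(a,b+1,c-1),
\]
which holds since $(X_h+c-1)+(a+1)=X_h+d-b$.
\end{proof}

A \emph{profile} $P$ is a family $(a_h,b_h,c_h)_{h\in[g,k+1]}$ of triples of nonnegative integers with sum $d$, equal to $(d,0,0)$ at $h=g$ and at $h=k+1$, such that
\begin{equation}\label{EqProfile}
n_h:=d-c_h-b_{h+1}\in[0,\delta_h]\qquad\text{for } h\in[g,k].
\end{equation}
This condition is automatic for $h=g$ and $h=k$. Taking $(0,0,d)$ for all $h\in[g+1,k]$ shows that profiles exist. The \emph{value} of $P$ is the positive integer
\[
W(P):=\prod_{h\in[g+1,k]}w_h(a_h,b_h,c_h).
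\]

\begin{Proposition}[product formula]\label{PropProd}
\leavevmode
\begin{itemize}
\item[\rm(i)] Let $u$ be of type $\lambda'+s\alpha_g$, where $s\geq0$. Each nonzero tabloid coefficient of $Fx_u$ equals $\pm W(P)$ for some profile $P$ with $a_{g+1}\geq s$.
\item[\rm(ii)] For each profile $P$, there is a word $u$ of type $\lambda'$ such that $Fx_u$ has a tabloid coefficient $\pm W(P)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Ad (i). Let $\{z\}$ occur in $Fx_u$. By (\ref{LemDet}, \ref{LemMinor}), the word $u$ maps a row of $[z]$ of length $r$ bijectively either onto $[1,r]$ or onto a set $([1,r]\setminus\{i\})\cup\{j\}$ with $i\leq r<j$. A row of the second kind is called an \emph{arc} $(i,r,j)$. Transferring, in each arc, the entry that $u$ places in column $j$ to column $i$, we obtain a move of $u$.

By (M1), all arcs satisfy $g\leq i$ and $j\leq k+1$, and for $h\in[g+1,k]$ exactly $d$ arcs satisfy $i\leq h<j$. These $d$ arcs fall into three classes, of sizes
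\[
a_h:=\#\{i=h\},\qquad b_h:=\#\{i<h\leq r\},\qquad c_h:=\#\{r<h<j\}.
\]
If $h<k$, then $c_h$ of them have $r<h$ and $b_{h+1}$ of them have $r>h$. The remaining $n_h$ are rows of length $h$, whence $n_h\in[0,\delta_h]$. So we have a profile $P$, and $a_{g+1}\geq s$ by (M2). By (\ref{LemDet}, \ref{LemMinor}, \ref{LemBeta}), the coefficient of $\{z\}$ in $Fx_u$ is
\begin{equation}\label{EqCoeff}
\pm I\Big(\prod_{h\in[g+1,k]}t_h^{a_h}(1-t_h)^{b_h}\Big)=\pm W(P).
\end{equation}

Ad (ii). Form three weakly increasing lists $(i_\nu)$, $(r_\nu)$, $(j_\nu)$. For each $h\in[g,k]$, they contain $a_h$ copies of $h$, $n_h$ copies of $h$, and $a_{h+1}$ copies of $h+1$, respectively. Summing the equations $a_h-n_h=b_{h+1}-b_h$ and $n_h-a_{h+1}=c_{h+1}-c_h$, we get
\[
\#\{i_\nu\leq h\}-\#\{r_\nu\leq h\}=b_{h+1},\qquad
\#\{r_\nu\leq h\}-\#\{j_\nu\leq h+1\}=c_{h+1}.
\]
These numbers are nonnegative, and they vanish for $h=k$. So the lists have the same length, and $i_\nu\leq r_\nu<j_\nu$.

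Since $n_h\leq\delta_h$, we may choose distinct rows of lengths $r_\nu$ in a $\mu$-tableau $[z]$. Starting from $u_z$, transfer the $i_\nu$-th entry of the $\nu$-th chosen row to column $j_\nu$. The resulting word $u$ has type $\lambda'$ and arcs $(i_\nu,r_\nu,j_\nu)$. By the displayed equations, their profile is $P$, and \eqref{EqCoeff} applies.
\end{proof}

For $s\in[0,d]$, let
\[
R_s:=\gcd\{W(P)\mid P\text{ is a profile with }a_{g+1}\geq s\}.
\]
Clearly, $R_0$ divides $R_s$.

\begin{Theorem}\label{ThGen}
The map $F/R_0$ sends $T_{\lambda'}$ to $S^\mu$. Let $m\geq1$ be any integer that divides
\[
\binom{m_0+s-1}{s}\frac{R_s}{R_0}\qquad\text{for all } s\in[1,d].
\]
Then $\spi{y}\mapsto Fx_{[y]}/R_0$ defines an element of order $m$ in $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$. The choice $m=m_0/\gcd(m_0,\lcm(1,\dots,d))$ is always admissible.
\end{Theorem}

\begin{proof}
By (\ref{PropProd}~i) and (J2), $F$ maps $T_{\lambda'+s\alpha_g}$ into $R_sS^\mu$ for $s\in[0,d]$, and to zero for $s>d$. The case $s=0$ is the first assertion. By (\ref{LemGarnir}, \ref{PropComm}), $F/R_0$ maps the kernel of $\pi^\lambda$ into $mS^\mu$, so the morphism is well defined. If an integer $j$ annihilates it, then $m$ divides $jW(P)/R_0$ for every profile $P$, by (\ref{PropProd}~ii). Hence $m$ divides $j$.

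Finally, $s\binom{m_0+s-1}{s}=m_0\binom{m_0+s-1}{s-1}$ shows that $m_0/\gcd(m_0,s)$ divides $\binom{m_0+s-1}{s}$.
\end{proof}

In particular, a prime $p$ with $p^{v_p(m_0)}>d$ is admissible. This is the theorem of Carter and Payne.

\section{Two boxes}
\label{SecTwo}

Let $d=2$. We use the notation from the end of Section \ref{SecSpecht}. Unspecified products over $h$ run over $[g+1,k]$.

\subsection{Double paths}

\begin{Lemma}\label{LemPaths}
Let $[y]$ be a $\lambda$-tableau. For each double path $\gamma$, the word $v:=u_{y^\gamma}$ is a move of $u_y$ with $e_h=e_h(\gamma)$ for $h\in[g+1,k]$, and
\[
\eps_\gamma\spi{y^\gamma}=-\eps_y\Big(\prod_h(-1)^{e_h}\Big)\pi x_v .
\]
Each move of $u_y$ arises from $\prod_he_h!$ double paths, exactly one of which is ordered. Consequently, $f'[y]=-Fx_{[y]}$.
\end{Lemma}

\begin{proof}
It is clear that $v$ is a move with the stated $e_h$. To find $\eps_{y^\gamma}$, we build $[y^\gamma]$ in two steps. First we carry the two entries from column $k+1$ directly to the new boxes. With $M:=\sum_{h\in[g+1,k]}\lambda'_h$, they pass $M+\rho_1-1$ and $M+\rho_2-2$ entries in the reading order. This contributes the sign $-\eps_\gamma$. Then, along a path with $r$ positions in the columns $[g+1,k]$, we apply a cycle of length $r+1$. The two cycles contribute $\prod_h(-1)^{e_h}$. The formula follows, since $\spi{y^\gamma}=\eps_{y^\gamma}\pi x_v$.

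In a given move, two entries leave column $k+1$, two arrive in column $g$, and in each column $h\in[g+1,k]$ as many leave as arrive. We reconstruct $\gamma$ from right to left. In column $k+1$ it is fixed by $\rho_1<\rho_2$. In column $h$, the $e_h$ paths that arrive have to be matched with the $e_h$ entries that leave. There are $e_h!$ ways to do so, and exactly one of them respects the ordering condition.
\end{proof}

\subsection{Divisor and modulus}

Writing $X=X_h$, the six values of $w_h$ are as follows.
\[
\begin{array}{c|cccccc}
(a,b,c)&(2,0,0)&(1,1,0)&(1,0,1)&(0,1,1)&(0,2,0)&(0,0,2)\\ \hline
w_h&2&X+2&X&(X+2)X&(X+2)(X+1)&X(X+1)
\end{array}
\]
If $X_h$ is even, then all of them are even.

\begin{Lemma}\label{LemGcd}
We have $R_0=R$. If $g<k$, then $2R/\kappa_{K_1}$ divides $R_2$.
\end{Lemma}

\begin{proof}
For a profile $P$ and a component $K=[p,q]$, let $W_K:=\prod_{h\in K}w_h(a_h,b_h,c_h)$. So $W(P)=\prod_KW_K$. We regroup
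\[
W_K=\Big(\prod_{h\in K}a_h!\Big)\cdot(X_p+2)_{(b_p)}\,X_q^{(c_q)}\cdot\prod_{h\in[p,q-1]}X_h^{(c_h)}\,(X_h+1-\delta_h)_{(b_{h+1})} .
\]
In the last product, the $h$-th term counts upwards from $X_h$ and downwards from $X_h+1-\delta_h$, using $c_h+b_{h+1}\geq2-\delta_h$ factors in all. So it is a multiple of $X_h^{(2-\delta_h)}$, and it equals $X_h^{(2-\delta_h)}$ if $c_h+b_{h+1}=2-\delta_h$. Thus $D_K$ divides $W_K$, and $2D_K$ divides $W_K$ if $a_p=2$.

Suppose that $K$ is a staircase on which $X_h$ is even. Each of the $q-p$ factors $X_h=X_{h+1}+2$ of $D_K$ has been found in $w_h$ or in $w_{h+1}$. So one of the $q-p+1$ even numbers $w_p,\dots,w_q$ has not been used, and $2D_K$ divides $W_K$. Hence $\kappa_KD_K$ divides $W_K$ for every component. This shows that $R$ divides $R_0$, and that $2R/\kappa_{K_1}$ divides $R_2$.

For the converse, we choose all $b_h,c_h$ in $\{0,1\}$. Then $a_h:=2-b_h-c_h\geq0$, and \eqref{EqProfile} is automatic unless $h\in L(0)\cup L(1)$. So the choices on different components are independent. On $K=[p,q]$, let $h_0$ be the largest element of $[p,q-1]\cap L(0)$, or $h_0:=q$ if $K$ is a staircase. Put $b_p:=0$, $c_q:=0$ and, for $h\in[p,q-1]$,
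\[
(c_h,b_{h+1}):=\begin{cases}(1,1)&\text{if } h\in L(0),\\ (1,0)&\text{if } h\in L(1),\ h<h_0,\\ (0,1)&\text{if } h\in L(1),\ h>h_0.\end{cases}
\]
If $K$ is not a staircase, then $c_h=1$ for $h\leq h_0$ and $b_h=1$ for $h>h_0$. So $a_h\leq1$ on $K$, and $W_K=D_K$. If $K$ is a staircase, then $W_K=2D_K$, and changing $c_q$ to $1$ gives $W_K=X_qD_K$. In both cases, these values of $W_K$ generate the ideal $(\kappa_KD_K)$. Hence the ideal $(R_0)$ contains $R$.
\end{proof}

\begin{Theorem}[K\"unzer]\label{ThTwo}
Let $d=2$ and $g\leq k$, and let $f'$, $R$ and $m$ be given by \eqref{EqDefF} and \eqref{EqRm}. Then $f'[y]\in RS^\mu$ for every $\lambda$-tableau $[y]$, and
\[
f:\ S^\lambda\longrightarrow S^\mu/m,\qquad\spi{y}\longmapsto f'[y]/R+mS^\mu,
\]
is a well defined $\Z\Sl_n$-linear map. Its order in $\Hom_{\Z\Sl_n}(S^\lambda,S^\mu/m)$ is $m$.
\end{Theorem}

\begin{proof}
By (\ref{LemPaths}, \ref{LemGcd}), we have $f'[y]/R=-Fx_{[y]}/R_0$. So it suffices to check that $m$ is admissible in (\ref{ThGen}). If $g=k$, then $m=m_0/\gcd(m_0,2)$ is the choice named there. If $g<k$, then $m=m_0/\gcd(m_0,\kappa_{K_1})$. This number divides $m_0$, which settles $s=1$. It also divides $m_0(m_0+1)/\kappa_{K_1}$, hence $\binom{m_0+1}{2}R_2/R_0$ by (\ref{LemGcd}). This settles $s=2$.
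\end{proof}

\subsection{A formula with integral coefficients}

In \eqref{EqDefF}, the individual coefficients need not be divisible by $R$. The theorem in [K 00] includes a second formula for $f$, in which they are. It follows from one row operation.

Consider a move $v$ of a word of type $\lambda'$. Call it \emph{bulky at} $p\in L(0)\cup L(1)$ if more than $\delta_p$ entries arrive in column $p$ from columns beyond $p+1$. For $h\in[g+1,k]$, put $\theta_h:=0$ if $v$ is bulky at $h-1$, and otherwise
\[
\theta_h:=\begin{cases}
w_h(e_h-e_{h-1},\,e_{h-1},\,2-e_h)&\text{if } h-1\in L(0),\\
w_h(0,1,1)&\text{if } h-1\in L(1),\ (e_{h-1},e_h)=(2,1),\\
(1-X_h)\,w_h(1,1,0)&\text{if } h-1\in L(1),\ (e_{h-1},e_h)=(2,2),\\
w_h(e_h,0,2-e_h)&\text{in all other cases.}
\end{cases}
\]
In the first case $e_{h-1}\leq e_h$, since all entries arriving in column $h-1$ leave column $h$. If a double path $\gamma$ gives rise to $v$, let $\theta_\gamma:=\prod_h\theta_h$. The $\theta_h$ are the factors tabulated in [K 00, Section 2.3], so $\theta_\gamma$ is the number called $\theta_\Xi$ there, $\Xi$ being the pattern of $\gamma$.

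\begin{Proposition}\label{PropTheta}
Each $\theta_\gamma$ is divisible by $R$, and $f'[y]=\sum_{\gamma\ \mathrm{ordered}}\theta_\gamma\,\eps_\gamma\spi{y^\gamma}$.\footnote{The statement of the theorem in [K 00] prints this sum over all double paths. Its derivation and the examples there use the ordered ones, as we do.}
\end{Proposition}

\begin{proof}
If $v$ is nowhere bulky, the arguments of $w_h$ above satisfy $c_h=2-e_h$ and $b_h=\max(0,e_{h-1}-\delta_{h-1})$. So $n_h=\min(e_h,\delta_h)$, and they form a profile. Thus $R=R_0$ divides $\theta_\gamma$.

Let $u:=u_y$. By (\ref{LemPaths}), it remains to show that the sum defining $Fx_u$ is unchanged if each $\phi_h(e_h)$ is replaced by $(-1)^{e_h}\theta_h$. We make these replacements one at a time, from left to right. The step at $h=p+1$ changes nothing unless $p\in L(0)\cup L(1)$, which we now assume.

Divide the moves of $u$ into classes by fixing $e_p$ and, for all $i\notin\{p,p+1\}$ and $j>i$, the number of entries that pass from column $j$ to column $i$. The factors with index $h\neq p+1$ are constant on a class. For a fixed class, write $t:=t_{p+1}$ and
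\[
\Sigma(t):=\sum_{v\text{ in the class}}t^{e_{p+1}}\,\pi x_v .
\]
Let $B$ be upper unitriangular, with the following entries to the right of the diagonal: an indeterminate $\tau$ throughout row $p$, $t$ throughout row $p+1$, and independent indeterminates elsewhere. Then $\Sigma(t)$ is the coefficient in $\pi Bx_u$ of $\tau^{e_p}$ times a monomial in those further indeterminates. Subtracting $\tau/t$ times row $p+1$ from row $p$ turns the latter into
\[
(0,\dots,0,\ 1,\ \tau(t-1)/t,\ 0,\dots,0).
\]
This affects only the minors of size $p$ in (\ref{LemDet}), of which there are $\delta_p$.

\emph{Case $\delta_p=0$.} The row operation leaves $\pi Bx_u$ unchanged. Hence
\[
\Sigma(t)=\sum_v t^{e_{p+1}-e_p}(t-1)^{e_p}\,\pi x_v ,
\]
summed over the moves in the class that are not bulky at $p$. By (\ref{LemBeta}), the form $t^i\mapsto\phi_{p+1}(i)$ sends these coefficients to $(-1)^{e_{p+1}}\theta_{p+1}$.

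\emph{Case $\delta_p=1$.} Only classes with $e_p=2$ are concerned, and there a move is bulky at $p$ if and only if $e_{p+1}=0$. At $t=1$, the row operation removes $\tau$ from $B$. So in each product in (\ref{LemDet}) at most one minor depends on $\tau$, and it has degree at most $1$. Hence $\Sigma(1)=0$. Writing $X=X_{p+1}$, we may therefore subtract $X(X+1)$ from the values $X(X+1)$, $-X$, $2$ of $\phi_{p+1}$ at $0$, $1$, $2$. We obtain $0$, $-(X+2)X$, $(1-X)(X+2)$, as required.
\end{proof}

\subsection{Examples}

\begin{Example}
Let $\lambda=(3,3)$ and $\mu=(2,2,1,1)$, so that $g=1$, $k=2$, $X_2=1$ and $m_0=4$. In the order of the table preceding (\ref{LemGcd}), the six profiles have the values $2,3,1,3,6,2$. Thus $R_0=1$ and $R_2=2$, and we obtain a morphism of order $4$.
\end{Example}

\begin{Example}
Let $\lambda=(3,3,2,1)$ and $\mu=(2,2,2,1,1,1)$, so that $g=1$, $k=2$, $X_2=2$ and $m_0=6$. The values are $2,4,2,8,12,6$. Now $R_0=R_2=2$, and we obtain a morphism of order $\gcd(6,\binom{7}{2})=3$.
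\end{Example}

\section{References}

\begin{footnotesize}
\begin{description}
\item[{[CL 74]}] \textsc{Carter, R.W., Lusztig, G.}, \emph{On the modular representations of the general linear and symmetric groups}, Math.\ Z.\ 136, p.\ 193--242, 1974.
\item[{[CP 80]}] \textsc{Carter, R.W., Payne, M.T.J.}, \emph{On homomorphisms between Weyl modules and Specht modules}, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ 87, p.\ 419--425, 1980.
\item[{[EM 10]}] \textsc{Ellers, H., Murray, J.}, \emph{Carter--Payne homomorphisms and branching rules for endomorphism rings of Specht modules}, J.\ Group Theory 13, 2010; arXiv:0902.2291.
\item[{[FM 04]}] \textsc{Fayers, M., Martin, S.}, \emph{Homomorphisms between Specht modules}, Math.\ Z.\ 248, p.\ 395--421, 2004.
\item[{[Fo 25]}] \textsc{Forsberg Conde, M.}, \emph{A generalization of Carter--Payne homomorphisms}, arXiv:2506.05800, 2025.
\item[{[G 80]}] \textsc{Green, J.A.}, \emph{Polynomial Representations of $\mathrm{GL}_n$}, SLN 830, 1980.
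\item[{[J 78]}] \textsc{James, G.D.}, \emph{The Representation Theory of the Symmetric Groups}, SLN 682, 1978.
\item[{[Ku 06]}] \textsc{Kulkarni, U.}, \emph{On the Ext groups between Weyl modules for $\mathrm{GL}_n$}, J.\ Algebra 304, 2006; arXiv:math/0505370.
\item[{[K 00]}] \textsc{K\"unzer, M.}, \emph{A two-box-shift morphism between Specht modules}, arXiv:math/0003083, 2000.
\item[{[K 00a]}] \textsc{K\"unzer, M.}, \emph{A one-box-shift morphism between Specht modules}, Electron.\ Res.\ Announc.\ Amer.\ Math.\ Soc.\ 6, p.\ 90--94, 2000.
\item[{[LM 10]}] \textsc{Lyle, S., Mathas, A.}, \emph{Carter--Payne homomorphisms and Jantzen filtrations}, J.\ Algebraic Combin.\ 32, p.\ 417--457, 2010.
\item[{[MFF 86]}] \textsc{Malikov, F.G., Feigin, B.L., Fuks, D.B.}, \emph{Singular vectors in Verma modules over Kac--Moody algebras}, Funct.\ Anal.\ Appl.\ 20, p.\ 103--113, 1986.
\end{description}
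\end{footnotesize}

\end{document}
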